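\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of low-index rigidity]{A short proof of low-index rigidity for harmonic maps from $\bbS^{2n+1}$ to $\C P^n$}
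\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen--Wang--Zhang and Lara that a harmonic map $\phi:\bbS^{2n+1}\to\C P^n$ of Morse index $2n+2$ has the form $P\circ\pi\circ f$, where $f$ is an isometry, $\pi$ is the Hopf fibration and $P$ is holomorphic. The proof rests on a calculus lemma: the gradient of a non-constant smooth function on $\R^N\setminus\{0\}$, homogeneous of degree zero, satisfies no non-trivial polynomial equation. The linear case gives the lower bound for the index, and the quadratic case gives the isometry $f$. We also recover Lara's formulas for the index and nullity of $\pi$ on Berger spheres, for every $n\geq2$, without branching rules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}
The Morse index of a harmonic map counts the independent directions in which its Dirichlet energy decreases to second order. On a round sphere $\bbS^m$ with $m\geq3$, every non-constant harmonic map is unstable by a theorem of Xin~\cite{Xin}, and El Soufi~\cite{ElSoufi} showed that its index is at least $m+1$. The Hopf fibration
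\[
    \pi:\bbS^{2n+1}\longrightarrow\C P^n
\]
attains this bound. This is due to Urakawa~\cite{Urakawa} for $n=1$; for higher $n$, see Gutwein and Langlais~\cite{GL}, Chen, Wang and Zhang~\cite{CWZ}, and Lara~\cite{Lara}. For $n\geq3$, Lara also found the index and nullity of $\pi$ for all Berger metrics, using Casimir operators and branching rules.

Rivi\`ere~\cite{Riviere} proved that every harmonic map $\bbS^3\to\bbS^2$ of index $4$ factors through a Hopf fibration. The extension to maps $\bbS^{2n+1}\to\C P^n$ of index $2n+2$ appears in \cite[Theorem~1.2]{CWZ} and, independently, in \cite[Theorem~1.1]{Lara}. These two papers and that of Surkov~\cite{Surkov} all start from Rivi\`ere's test sections; see also~\cite{GGZ}. The test sections show that $d\phi\circ d\phi^\ast$ commutes with the complex structure $J$ of the target, and that $J$ induces a linear complex structure $S$ on $\R^{2n+2}$.

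To reach the Hopf fibration by an \emph{isometry}, one must then prove that $S$ is orthogonal. Surkov's theorem stops at $S^2=-\id$. The proof in~\cite{Lara} conjugates $S$ to the standard structure by an orthogonal matrix, which presupposes orthogonality. Chen, Wang and Zhang prove it as follows. They descend $\phi$ to the projective space of $(\R^{2n+2},S)$ and show that the quotient map is holomorphic. They then use the fact that a non-constant holomorphic self-map of $\C P^n$ has full rank on a dense set, compute $\ker d\phi$ there, and finish with a continuity argument and linear algebra.

\subsection{Main results}
We reprove both main results of~\cite{Lara}. The first is the computation of the index and nullity of $\pi$ on Berger spheres, Theorem~\ref{thm:Berger}. Viewing variations of $\pi$ as $\C^{n+1}$-valued functions, we show that all non-positive eigenvalues come from affine functions. The argument covers $n=2$ as well as $n\geq3$.

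The second, which is our main concern, is the rigidity theorem. The proof needs no relation between the two dimensions, so we state it without one. The case $m=2n+1$, $k=n$ is \cite[Theorem~1.1]{Lara}.

\begin{theorem}\label{thm:main}
    Let $m\geq3$ and let $\phi:\bbS^m\to\C P^k$ be a smooth harmonic map with $\Ind(\phi)=m+1$. Then $m=2n+1$ for some $n$, and
    \[
        \phi=P\circ\pi\circ f
    \]
    for an isometry $f$ of $\bbS^{2n+1}$ and a holomorphic map $P:\C P^n\to\C P^k$.
\end{theorem}

We work with the extension $u(x)=\phi(x/|x|)$ and a single non-constant scalar function $\psi=\chi\circ u$. By Lemma~\ref{lem:gradient}, $\nabla\psi$ satisfies no non-trivial polynomial equation. Applied to linear forms, this gives the independence of the $m+1$ unstable directions. The test sections, which we take from the works above, then give $\langle S\nabla\psi,\nabla\psi\rangle=0$. The same lemma shows that $S$ is skew-symmetric, hence orthogonal. Thus orthogonality follows from the lemma already used for El Soufi's bound. We need neither an auxiliary projective space nor any information on the rank of $\phi$, and we use no global theorem on holomorphic maps.

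Lemma~\ref{lem:gradient} is proved by the classical method of characteristics. The identity behind it is the one used by Gordan and Noether~\cite{GN} for polynomials with vanishing Hessian. What is new here is its use in the rigidity problem.

\subsection{Organisation}
Section~\ref{sec:prelim} fixes notation and records two formulas for the Jacobi operator. Section~\ref{sec:Berger} treats Berger spheres. Section~\ref{sec:rigidity} proves Theorem~\ref{thm:main} and does not depend on Section~\ref{sec:Berger}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic maps and Morse index}
A smooth map $\phi:(M,g)\to(N,h)$ is harmonic if its tension field $\tau(\phi)=\tr\nabla d\phi$ vanishes. Its Jacobi operator acts on sections of $E=\phi^{-1}TN$ by
\[
    \cJ_\phi v=\nabla^\ast\nabla v-\sum_iR^h(v,\phi_i)\phi_i,
    \qquad \phi_i=d\phi(e_i),
\]
where $\{e_i\}$ is a local orthonormal frame of $M$. We use two standard facts~\cite{EL}. First, $-\cJ_\phi$ is the linearisation of $\tau$, so the derivative of a family of harmonic maps is annihilated by $\cJ_\phi$; this statement is local. Second, if $M$ is closed, then $\cJ_\phi$ is self-adjoint and has an $L^2$-orthonormal basis of smooth eigensections. The index $\Ind(\phi)$ and nullity $\Null(\phi)$ are the numbers of negative and zero eigenvalues, counted with real multiplicity.

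\subsection{Maps into projective space}
Rescaling $h$ does not change $\cJ_\phi$. We give $\C P^k$ the Fubini--Study metric of holomorphic sectional curvature $4$, for which $J$ is parallel and
\[
    R^h(X,Y)Y=|Y|^2X-h(X,Y)Y+3h(X,JY)JY.
\]
For a map $\phi$ into $\C P^k$, define symmetric endomorphisms of $E$ by
\[
    A=d\phi\circ d\phi^\ast=\sum_ih(\cdot,\phi_i)\phi_i,
    \qquad
    A'=J^{-1}AJ=\sum_ih(\cdot,J\phi_i)J\phi_i.
\]
The curvature formula gives
\begin{equation}\label{eq:Jacobi}
    \cJ_\phi=\nabla^\ast\nabla-|d\phi|^2+A-3A'.
\end{equation}

\subsection{Homogeneous extensions}
Let $\phi:\bbS^m\to N$ be harmonic on the unit round sphere, and put $u(x)=\phi(x/|x|)$ on $\R^{m+1}\setminus\{0\}$. The bundle $u^{-1}TN$, with its connection, is the pullback of $E$ under radial projection. In polar coordinates we therefore have the usual formulas
\[
    \tau(u)=r^{-2}\tau(\phi)=0,
    \qquad
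    \cJ_u=-\partial_r^2-\frac mr\,\partial_r+\frac1{r^2}\cJ_\phi.
\]
In particular,
\begin{equation}\label{eq:cone}
    \cJ_u(r^{-1}v)=r^{-3}(\cJ_\phi+m-2)v
    \qquad\text{for }v\in\Gamma(E).
\end{equation}

\section{Morse index of the Hopf fibration on Berger spheres}\label{sec:Berger}

Let $g_{\mathrm{rd}}$ be the round metric of $\bbS^{2n+1}\subset\C^{n+1}$, let $\xi(z)=iz$, and put $\eta=g_{\mathrm{rd}}(\xi,\cdot)$. In the normalisation of~\cite{Lara}, the Berger metrics are
\[
    g_\epsilon=g_{\mathrm{rd}}+(\mu^{-1}-1)\,\eta\otimes\eta,
    \qquad \mu=\frac{2n}{n+1}\epsilon^2>0.
\]
For each of them, $\pi$ is a Riemannian submersion with geodesic fibres, hence harmonic. Their volume forms are constant multiples of the round one, which we use in all integrals.

Write $(z,w)=\sum z_l\bar w_l$, and let $\Pi W=W-(W,z)z$ be the projection onto the horizontal space $z^\perp$. Through $d\pi$, the sections of $\pi^{-1}T\C P^n$ are the functions $V:\bbS^{2n+1}\to\C^{n+1}$ with $(V,z)=0$. Let $\Delta\geq0$ be the round Laplacian, and let
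\[
    D=\Delta+\partial_\xi^2-\mu(\partial_\xi-i)^2-2n-4
\]
act componentwise on $\C^{n+1}$-valued functions.

Recall that $L^2(\bbS^{2n+1},\C)$ is the orthogonal sum of the spaces $\cH^{p,q}$ of harmonic polynomials of bidegree $(p,q)$ in $(z,\bar z)$ \cite[Chapter~12]{Rudin}. On $\cH^{p,q}$ we have $\Delta=(p+q)(p+q+2n)$ and $\partial_\xi=i(p-q)$. Hence $D$ acts there as the scalar
\begin{equation}\label{eq:Dpq}
    D_{p,q}=4pq+2n(p+q-1)-4+\mu(p-q-1)^2.
\end{equation}

\begin{lemma}\label{lem:D}
    For the metric $g_\epsilon$, we have $\cJ_\pi=\Pi D$ on sections. Moreover, if $W:\C^{n+1}\to\C^{n+1}$ is smooth and $\rho=(W,z)$, then
    \begin{equation}\label{eq:PiW}
        \cJ_\pi(\Pi W)=\Pi\bigl(DW+4\bar\partial\rho\bigr),
        \qquad \bar\partial\rho=(\partial\rho/\partial\bar z_l)_l.
    \end{equation}
\end{lemma}

\begin{proof}
    Let $e_1,\dots,e_{2n}$ be a real orthonormal basis of $z^\perp$. Together with $\sqrt\mu\,\xi$, it is a $g_\epsilon$-orthonormal basis. The pullback connection, which does not depend on $\epsilon$, is
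    \[
        \nabla_{e_j}V=\Pi\,\partial_{e_j}V,
        \qquad
        \nabla_\xi V=\partial_\xi V-iV.
    \]
    Indeed, these formulas hold for horizontal lifts of vector fields on $\C P^n$, which satisfy $V(e^{it}z)=e^{it}V(z)$, and they extend by the Leibniz rule. Differentiating $(V,z)=0$ gives $(\partial_{e_j}V,z)=-(V,e_j)$, so
    \[
        \sum_j|\nabla_{e_j}V|^2=\sum_j|\partial_{e_j}V|^2-2|V|^2.
    \]
    For $\pi$ we have $A=A'=\id$, and \eqref{eq:Jacobi} reads $\cJ_\pi=\nabla^\ast\nabla-2n-2$. Therefore
    \[
        \int h(\cJ_\pi V,V)
        =\int\Bigl(\sum_j|\partial_{e_j}V|^2+\mu|\partial_\xi V-iV|^2-(2n+4)|V|^2\Bigr)
        =\int(DV,V).
    \]
    Both $\cJ_\pi$ and $\Pi D$ are symmetric on sections, so they coincide.

    Now $\Pi W=W-\rho z$. Since $\Delta z$ and $\partial_\xi z$ are multiples of $z$, the Leibniz rule gives
    \[
        \Pi D(\rho z)=-2\sum_j(\partial_{e_j}\rho)e_j=-4\,\Pi\bar\partial\rho.
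    \]
    For the last equality, arrange the basis in pairs $e,ie$ and use $\partial_e\rho+i\partial_{ie}\rho=2(\bar\partial\rho,e)$. This proves~\eqref{eq:PiW}.
\end{proof}

\begin{theorem}[Lara~\cite{Lara}, for $n\geq3$]\label{thm:Berger}
    Let $n\geq2$ and $\epsilon>0$. Apart from positive eigenvalues, the spectrum of $\cJ_\pi$ for $g_\epsilon$ consists of $\mu-2n$, $4\mu-4$ and $0$. Their real multiplicities are $2(n+1)$, $n(n+1)$ and $2n(n+2)$, respectively, and are added when the values coincide. Consequently,
    \begin{align*}
        \Ind(\pi)&=
        \begin{cases}
            (n+1)(n+2),&\epsilon^2<\frac{n+1}{2n},\\
            2(n+1),&\frac{n+1}{2n}\leq\epsilon^2<n+1,\\
            0,&\epsilon^2\geq n+1,
        \end{cases}\\
        \Null(\pi)&=
        \begin{cases}
            n(3n+5),&\epsilon^2=\frac{n+1}{2n},\\
            2(n^2+3n+1),&\epsilon^2=n+1,\\
            2n(n+2),&\text{otherwise}.
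        \end{cases}
    \end{align*}
\end{theorem}

\begin{proof}
    Let $\cW$ be the space of sections $\Pi W$ with $W$ real-affine. Since $\Pi z=0$, it is spanned by the four families below, where $c\in\C^{n+1}$ and $B$ is a complex matrix. By \eqref{eq:Dpq} and \eqref{eq:PiW}, each family consists of eigensections.
    \begin{center}
    \begin{tabular}{lccc}
        \toprule
        $W$&$DW$&$\bar\partial\rho$&eigenvalue of $\Pi W$\\
        \midrule
        $c$&$(\mu-2n-4)W$&$W$&$\mu-2n$\\
        $Bz$, \ $\tr B=0$&$-4W$&$W$&$0$\\
        $B\bar z$, \ $B^{\mathsf t}=-B$&$(4\mu-4)W$&$0$&$4\mu-4$\\
        $B\bar z$, \ $B^{\mathsf t}=B$&$(4\mu-4)W$&$2W$&$4\mu+4$\\
        \bottomrule
    \end{tabular}
    \end{center}
    The last eigenvalue is positive. The map $\Pi$ is injective on each of the first three families: a non-zero constant is not parallel to every $z$, a matrix for which every $z$ is an eigenvector is scalar, and $\Pi W=W$ in the third row. The three images are independent, because they have the distinct weights $0,1,-1$ under $z\mapsto e^{it}z$. Their real dimensions are $2(n+1)$, $2n(n+2)$ and $n(n+1)$.

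    Let $V\neq0$ be a section orthogonal to the invariant subspace $\cW$. Then $\int(V,W)=\int(V,\Pi W)=0$ for all real-affine $W$, so $V$ has components only in the spaces $\cH^{p,q}$ with $p+q\geq2$. For these, $D_{p,q}>0$: we have $2n(p+q-1)-4\geq0$, and $pq$ and $p-q-1$ cannot both vanish. Hence $\int h(\cJ_\pi V,V)>0$, and all non-positive eigenvalues appear in the table. The formulas follow, since $\mu=1$ and $\mu=2n$ correspond to $\epsilon^2=\frac{n+1}{2n}$ and $\epsilon^2=n+1$.
\end{proof}

\section{Harmonic maps with low Morse index}\label{sec:rigidity}

\subsection{Gradients of homogeneous functions}

\begin{lemma}\label{lem:gradient}
    Let $N\geq2$ and let $\psi:\R^N\setminus\{0\}\to\R$ be smooth and non-constant, with $\psi(tx)=\psi(x)$ for $t>0$. If a polynomial $H$ on $\R^N$ satisfies $H(\nabla\psi)=0$ on the set $U=\{\nabla\psi\neq0\}$, then $H=0$.
\end{lemma}

\begin{proof}
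    The set $U$ is open and non-empty, so the claim holds for constant $H$. By induction on the degree, it suffices to show that the partial derivatives of $H$ satisfy the same hypothesis. In other words, we must show that the vector field $Z=(\nabla H)\circ\nabla\psi$ vanishes on $U$.

    By the chain rule and the symmetry of the Hessian,
    \[
        \partial_Z\nabla\psi=(\Hess\psi)Z=\nabla\bigl(H(\nabla\psi)\bigr)=0
        \qquad\text{on }U.
    \]
    Thus $\nabla\psi$, and with it $Z$, is constant along the integral curves of $Z$ in $U$. The integral curve through $x\in U$ is therefore $t\mapsto x+tZ(x)$. Since $\nabla\psi$ keeps its non-zero value along this curve, the curve can leave $U$ only by reaching the origin.

    If $Z(x)\neq0$, one of the two half-lines from $x$ in the directions $\pm Z(x)$ misses the origin. Then $\nabla\psi=\nabla\psi(x)\neq0$ on that whole half-line. This is impossible, because homogeneity gives $|\nabla\psi(y)|\leq C/|y|$.
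\end{proof}

\subsection{The rigidity theorem}
From now on $m\geq3$, the map $\phi:\bbS^m\to\C P^k$ is harmonic and non-constant, and $u(x)=\phi(x/|x|)$. Put
\[
    L=\cJ_\phi+m-2,
    \qquad \cV=\ker L,
    \qquad v_a=du(a)|_{\bbS^m}\in\Gamma(E)\quad\text{for }a\in\R^{m+1}.
\]
Since $du$ kills the radial direction, $A=du\circ du^\ast$ on $\bbS^m$. Fix a smooth function $\chi:\C P^k\to\R$ which is not constant on the image of $\phi$. Lemma~\ref{lem:gradient} applies to $\psi=\chi\circ u$, and
\begin{equation}\label{eq:psi}
    \nabla\psi=du^\ast w,\qquad w=(\operatorname{grad}\chi)\circ u.
\end{equation}

The next two lemmas are known. The first is due to Xin and El Soufi~\cite{Xin,ElSoufi}. The second is Rivi\`ere's test-section argument~\cite{Riviere}, as adapted to $\C P^k$ in~\cite{Surkov,CWZ,Lara}.

\begin{lemma}\label{lem:eigen}
    The linear map $a\mapsto v_a$ is injective and takes values in $\cV$.
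\end{lemma}

\begin{proof}
    The translates $u(\cdot+ta)$ are harmonic, so $du(a)=r^{-1}v_a$ is annihilated by $\cJ_u$. By~\eqref{eq:cone}, $Lv_a=0$. If $v_a=0$, then $\langle a,\nabla\psi\rangle=0$ everywhere, and Lemma~\ref{lem:gradient} gives $a=0$.
\end{proof}

\begin{lemma}\label{lem:commute}
    If $L\geq0$, then both $A$ and $L$ commute with $J$.
\end{lemma}

\begin{proof}
    Conjugation by $J$ fixes $\nabla^\ast\nabla$ and exchanges $A$ and $A'$. So \eqref{eq:Jacobi} gives
    \begin{equation}\label{eq:conj}
        J^{-1}LJ=L+4(A'-A).
    \end{equation}
    Let $a$ run through an orthonormal basis of $\R^{m+1}$, so that $A=\sum_ah(\cdot,v_a)v_a$. Using $Lv_a=0$ and $|A'|=|A|$, in the Hilbert--Schmidt norm, we get
    \[
        0\leq\sum_a\int_{\bbS^m}h(LJv_a,Jv_a)
        =4\int_{\bbS^m}\tr\bigl((A'-A)A\bigr)
        =-2\int_{\bbS^m}|A'-A|^2.
    \]
    Hence $A'=A$, and \eqref{eq:conj} becomes $J^{-1}LJ=L$.
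\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Constant maps have index zero, so $\phi$ is non-constant. By Lemma~\ref{lem:eigen}, the sections $v_a$ form an $(m+1)$-dimensional space on which $\cJ_\phi=2-m<0$. As $\Ind(\phi)=m+1$, they account for all the negative eigenvalues. Thus $L\geq0$, and $a\mapsto v_a$ is an isomorphism $\R^{m+1}\to\cV$.

    By Lemma~\ref{lem:commute}, $J$ preserves $\cV$. Transporting $J$ to $\R^{m+1}$ gives a linear map $S$ with $S^2=-\id$ and $v_{Sa}=Jv_a$. That is,
    \begin{equation}\label{eq:CR}
        du\circ S=J\circ du
    \end{equation}
    on $\bbS^m$, and by homogeneity on all of $\R^{m+1}\setminus\{0\}$.

    The endomorphism $JA$ is skew-symmetric, since $A$ is symmetric and commutes with $J$. By \eqref{eq:psi} and \eqref{eq:CR},
    \[
        \langle S\nabla\psi,\nabla\psi\rangle
        =h(du\,S\,du^\ast w,w)=h(JAw,w)=0
    \]
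    on $\bbS^m$, so the left-hand side vanishes everywhere by homogeneity. Lemma~\ref{lem:gradient}, applied to $H(p)=\langle Sp,p\rangle$, shows that $S$ is skew-symmetric. Hence $S^{\mathsf t}S=-S^2=\id$, and $S$ is an orthogonal complex structure.

    It follows that $m+1=2n+2$, and a unitary basis for $S$ gives a linear isometry $f:\R^{m+1}\to\C^{n+1}$ with $f\circ S=if$. By~\eqref{eq:CR}, the map $\tilde u=u\circ f^{-1}$ is holomorphic on $\C^{n+1}\setminus\{0\}$. Homogeneity gives $d\tilde u_z(z)=0$, and then $d\tilde u_z(iz)=0$ as well. So $\tilde u$ is constant on each punctured complex line through the origin, and it descends to a holomorphic map $P:\C P^n\to\C P^k$. Restricting to the unit sphere gives $\phi=P\circ\pi\circ f$.
\end{proof}

The same setting yields a complement, which is not needed for the theorem. When $k=n$ is assumed, it is due to Chen, Wang and Zhang~\cite{CWZ}.

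\begin{corollary}
    In Theorem~\ref{thm:main}, $k=n$ and $P$ is a projective linear transformation.
\end{corollary}

\begin{proof}
    We may assume $f=\id$. Like every non-constant holomorphic map between projective spaces, $P$ is given by a $(k+1)$-tuple $F$ of homogeneous polynomials of one degree $d\geq1$, with no common zero in $\C^{n+1}\setminus\{0\}$. This forces $k\geq n$, and $u=[F]$.

    Let $G$ be a $(k+1)$-tuple of homogeneous polynomials of degree $d-1$. Near any non-zero point and for small $t$, the maps $[F+tG]$ are holomorphic between K\"ahler manifolds, hence harmonic. Their derivative at $t=0$ is homogeneous of degree $-1$, so by~\eqref{eq:cone} it restricts to an element of $\cV$, which depends linearly on $G$. If this element is zero, then $G=\sigma F$ with $\sigma$ holomorphic on $\C^{n+1}\setminus\{0\}$ and homogeneous of degree $-1$. Hartogs' extension theorem then gives $\sigma=0$. Therefore
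    \[
        2(k+1)\binom{n+d-1}{n}\leq\dim_\R\cV=2n+2,
    \]
    so $k=n$ and $d=1$.
\end{proof}

\begin{thebibliography}{CWZ26}

\bibitem[CWZ26]{CWZ}
Q.~Chen, G.~Wang and M.~Zhang,
\emph{Harmonic maps from $\bbS^{2n+1}$ into $\mathbb{CP}^n$ with least Morse index},
arXiv:2609.37945 (2026).

\bibitem[EL83]{EL}
J.~Eells and L.~Lemaire,
\emph{Selected Topics in Harmonic Maps},
CBMS Regional Conference Series in Mathematics 50, Amer. Math. Soc., 1983.

\bibitem[ES95]{ElSoufi}
A.~El Soufi,
\emph{Indice de Morse des applications harmoniques de la sph\`ere},
Compositio Math. \textbf{95} (1995), 343--362.

\bibitem[GGZ26]{GGZ}
M.~Gianocca, A.~Guerra and D.~Ziener,
\emph{Minimizing tangent maps into complex projective space},
arXiv:2610.13214 (2026).

\bibitem[GL26]{GL}
D.~Gutwein and T.~Langlais,
\emph{Deformations of harmonic maps with conical singularities},
arXiv:2609.20588 (2026).

\bibitem[GN76]{GN}
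P.~Gordan and M.~Noether,
\emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet},
Math. Ann. \textbf{10} (1876), 547--568.

\bibitem[Lar26]{Lara}
L.~Lara,
\emph{Harmonic maps from $\bbS^{2n+1}$ to $\C P^n$ with low Morse index},
arXiv:2610.07815 (2026).

\bibitem[Riv23]{Riviere}
T.~Rivi\`ere,
\emph{Harmonic maps from $S^3$ into $S^2$ with low Morse index},
J. Differential Geom. \textbf{125} (2023), 173--185.

\bibitem[Rud80]{Rudin}
W.~Rudin,
\emph{Function Theory in the Unit Ball of $\C^n$},
Springer, 1980.

\bibitem[Sur26]{Surkov}
E.~Surkov,
\emph{Harmonic maps from spheres with lowest possible index and their properties},
arXiv:2609.35589 (2026).

\bibitem[Ura87]{Urakawa}
H.~Urakawa,
\emph{Stability of harmonic maps and eigenvalues of the Laplacian},
Trans. Amer. Math. Soc. \textbf{301} (1987), 557--589.

\bibitem[Xin80]{Xin}
Y.~L.~Xin,
\emph{Some results on stable harmonic maps},
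Duke Math. J. \textbf{47} (1980), 609--613.

\end{thebibliography}

\end{document}
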